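# A Short Proof of Propagation of Chaos for the Bounded Confidence Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the bounded confidence model of Deffuant *et al.*, peers meet in random pairs and compromise when their opinions are close enough. Gómez-Serrano, Graham and Le Boudec proved that, as the number of peers grows, the rescaled opinion processes converge to independent copies of a nonlinear Markov process. We give a short, self-contained proof of this theorem, for the same initial laws, test functions and topologies. It is an induction on the number of meetings in the original discrete-time model, with no auxiliary system, interaction graph, random tree or series expansion. It also gives a total variation bound for the histories of $k$ peers. We then apply the same induction to the continuous-time variant, and correct the explicit constants stated for that variant in the original paper.

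*Keywords:* Opinion dynamics; mean-field limit; propagation of chaos; nonlinear Markov process; total variation.

*MSC2020:* 60K35, 91D30, 60J76.

## 1. Introduction

Opinions on a product or a policy often range over a continuum, and people tend to listen only to those whose views resemble their own. The model of Deffuant *et al.* [4] has both features. At each step two of $N$ peers are drawn at random, and they move towards each other unless their opinions differ by more than a threshold.

For a large population one would like to replace this system by a mean-field equation. Gómez-Serrano, Graham and Le Boudec [6] justified this at the level of sample paths. Their main mean-field theorem, the last theorem of their Section 4.4, states that any fixed number of opinion processes become independent, with a common nonlinear Markov law, and that the empirical measures converge.

**Remark 1.1.** Two obstacles to such a result are identified in [6]:

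1. a meeting moves two opinions at once;
2. the threshold makes the update rule discontinuous.

The proof in [6] passes to a continuous-time system, quotes the interaction graph theorem of Graham and Méléard [7], and returns to discrete time by a random time-change. The closest recent work, by Zhang and Mukherjee [14], also uses continuous time and interaction graphs.

We prove the theorem directly. Let $d_n(k)$ be the total variation distance between the histories of $k$ peers up to step $n$ and those of $k$ independent limit processes observed at the same instants. Outside an event of probability $O(k^2/N^2)$, one step does the same thing in both systems: either nothing happens to the $k$ peers, or one of them meets a $(k+1)$-th. Hence

$$
d_{n+1}(k)\le\Big(1-\frac{2k}N\Big)d_n(k)+\frac{2k}N\,d_n(k+1)+\frac{4k(k+1)}{N^2},\qquad 2k<N. \tag{1}
$$

Dividing by $k(k+1)$ and maximizing over $k$ turns (1) into a scalar linear recursion. Neither obstacle matters. The partner's new opinion is not recorded, and no measurable map increases total variation distance.

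Several ingredients are borrowed. Relating $k$ particles to $k+1$ is the classical BBGKY hierarchy, and comparing two laws through common lower bounds is Doeblin's device. Lacker [9] used a differential inequality shaped like (1) for the relative entropies of interacting diffusions; see also [10] for its link with birth processes. The weight $k(k+1)$ is a familiar eigenfunction of the Yule process, and appears in the bound of [14]. Our contribution is to derive (1) for the discrete-time histories by a one-step comparison, and to obtain the whole theorem from it. We have not found this argument in the literature.

Section 2 defines the model, and Section 3 states the mean-field results. Section 4 treats the continuous-time variant and is not needed for the main theorem. Appendix A recalls standard facts on path spaces. Appendix B contains the proofs, and the proof of the main theorem consists of B.1–B.3. The long-time and numerical results of [6] are not revisited.

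## 2. The interacting system and its empirical measures

Fix a deviation threshold $\Delta\in(0,1]$ and a confidence factor $w\in(0,1)$. For $x,y\in[0,1]$ set

$$
F(x,y)=\begin{cases}wx+(1-w)y&\text{if }|x-y|\le\Delta,\\ x&\text{otherwise.}\end{cases}
$$

There are $N\ge2$ peers, and $X^N_i(n)$ is the opinion of peer $i$ after $n$ steps. At each step a pair $\{i,j\}$ of distinct peers is selected uniformly, independently of the past. Their opinions $x_i,x_j$ become $F(x_i,x_j),F(x_j,x_i)$, and the other opinions are unchanged.

Throughout, the initial opinions are i.i.d. with an arbitrary law $m_0\in\mathcal P[0,1]$, where $\mathcal P$ denotes the set of probability measures. The histories of the $N$ peers are therefore exchangeable.

The rescaled processes, their empirical measure and its marginals are

$$
\widetilde X^N_i(t)=X^N_i(\lfloor Nt\rfloor),\qquad
\widetilde\Lambda^N=\frac1N\sum_{i=1}^N\delta_{\widetilde X^N_i},\qquad
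\widetilde M^N(t)=\frac1N\sum_{i=1}^N\delta_{\widetilde X^N_i(t)}.
$$

We write $\langle h,\mu\rangle=\int h\,d\mu$ and $d(\mu,\nu)=\sup_B|\mu(B)-\nu(B)|$. This distance is half the variation norm used in [6].

## 3. Mean-field limit results

### 3.1. The limit equation and the nonlinear process

Let $\mu\circ\nu$ be the image of $\mu\otimes\nu$ under $F$. For bounded Borel $h$, let

$$
\mathcal A(\mu)h(x)=2\int\big[h(F(x,y))-h(x)\big]\,\mu(dy).
$$

**Definition 3.1 (Problem 1 of [6]).** A family $m=(m(t),t\ge0)$ in $\mathcal P[0,1]$ solves Problem 1 from $m_0$ if, for all bounded Borel $h$ and all $t\ge 0$,

$$
\langle h,m(t)\rangle-\langle h,m_0\rangle=\int_0^t\langle\mathcal A(m(s))h,m(s)\rangle\,ds=2\int_0^t\langle h,\,m(s)\circ m(s)-m(s)\rangle\,ds .
$$

Taking $h$ to be an indicator shows that every solution satisfies $d(m(s),m(t))\le2|t-s|$.

Given a solution $m$, define a process $Y$ as follows. It starts with law $m_0$ and carries an independent Poisson clock of rate $2$. When the clock rings at time $s$, a partner opinion $y$ is drawn afresh from $m(s)$, and $Y$ moves to $F(Y(s-),y)$. This is the Markov jump process with generator $\mathcal A(m(t))$ at time $t$.

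The next result is classical. We prove it for completeness, using Wild's integral form of the equation [13].

**Theorem 3.2.** *Problem 1 has a unique solution $m$ from $m_0$, and*

$$
m(t+s)\ge e^{-2s}m(t),\qquad s,t\ge0. \tag{2}
$$

*The Markov process with initial law $m_0$ and generators $\mathcal A(m(t))$ has a unique law $Q$ on the Skorohod space $D(\mathbb R_+,[0,1])$. Its marginal at time $t$ is $m(t)$.*

### 3.2. What the existing proofs require

The graph method [7, 14] traces backwards the meetings that influence the observed peers. One must construct this graph, represent $Q$ on a branching tree, couple the graph with independent trees, and estimate the probability that the coupling fails. For the discrete-time model, the Poisson clock must then be removed, as in [6].

Kac's method [8, 1] expands the semigroup in a series and controls it term by term. Paul, Pulvirenti and Simonella [11] obtain the rate $k^2/N$ from a system of equations for correlation errors. These results concern fixed-time marginals of continuous-time systems. The Wasserstein estimates of [2, 3] assume Lipschitz or linear interactions, which excludes the threshold.

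The proof below examines a single step. It uses only the exchangeability of the peers, the measurability of $F$, and Theorem 3.2.

### 3.3. A total variation estimate for the discrete-time system

Let $Y_1,Y_2,\dots$ be independent copies of $Y$. For $1\le k\le N$ and $n\ge0$, let $P^k_n$ and $Q^k_n$ be the respective laws of the arrays

$$
\big(X^N_i(\ell)\big)_{1\le i\le k,\ 0\le\ell\le n}\qquad\text{and}\qquad\big(Y_i(\ell/N)\big)_{1\le i\le k,\ 0\le\ell\le n}.
$$

Rows correspond to peers and columns to instants.

**Theorem 3.3.** *For all $1\le k\le N$ and $n\ge0$,*

$$
d_n(k):=d(P^k_n,Q^k_n)\le\frac{k(k+1)}N\big(e^{4n/N}-1\big).
$$

### 3.4. From histories to rescaled paths

Let $a_k$ be the Skorohod metric built on the atomic metric $1_{\{x\ne y\}}$ of $[0,1]^k$; see Appendix A. Test functions that are continuous for $a_k$ may depend discontinuously on the opinions. The following is the main theorem of [6].

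**Theorem 3.4 (Propagation of chaos).** *Let $m$ and $Q$ be as in Theorem 3.2, and let $N\to\infty$.*

1. *For every $k\ge1$,*
$$
\mathbb E\,\phi(\widetilde X^N_1,\dots,\widetilde X^N_k)\to\langle\phi,Q^{\otimes k}\rangle
$$
*for every bounded $\phi$ on $D(\mathbb R_+,[0,1]^k)$ which is either (a) measurable for the product $\sigma$-field and uniformly continuous for $a_k$, or (b) continuous for the usual Skorohod topology.*

2. *$\widetilde\Lambda^N\to Q$ in probability, for the weak topology associated with the usual Skorohod topology. Moreover $\widetilde M^N\to m$ in probability, uniformly on bounded time intervals, for the weak topology of $\mathcal P[0,1]$.*

**Remark 3.5.** The initial opinions need not be independent. It is enough that they be exchangeable and that $d_0(k)\to0$ for each fixed $k$. The quantity $\rho_0$ in B.2 then tends to $0$, and the proof of Theorem 3.4 goes through.

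## 4. The continuous-time variant

Let $A$ be an independent Poisson process of rate $1$. The auxiliary system of [6] is $\widehat X^N(t)=X^N(A(Nt))$. Write $\mathcal L$ for laws, and $d_{[0,T]}$ for the distance $d$ between laws of paths restricted to $[0,T]$.

**Theorem 4.1.** *For all $1\le k\le N$ and $T>0$,*

$$
d_{[0,T]}\big(\mathcal L(\widehat X^N_1,\dots,\widehat X^N_k),Q^{\otimes k}\big)\le\frac{k(k+1)}{2N}\big(e^{4T}-1\big).
$$

*The conclusions of Theorem 3.4 also hold for $\widehat X^N$.*

With $N-1$ in place of $N$, this bound is Theorem 3.3 of [14], where it is proved with interaction graphs.

Section 4.3 of [6] states bounds that grow more slowly in $T$, uniformly in $m_0$. They are of order $(1+T^2)/N$ for the dependence between two peers and for the variance of empirical averages, and of order $e^{2T}/N$ for the distance from $\mathcal L(\widehat X^N_1)$ to $Q$. We do not recover these constants, because they cannot hold as stated. The convergence statements are unaffected.

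**Proposition 4.2.** *Let $\Delta=1$ and $w=2/3$.*

1. *Take $m_0=(1-\frac1N)\delta_0+\frac1N\delta_1$ and $T=(\log N)^2$, and let $I_i=1_{\{\widehat X^N_i(T)=0\}}$. Then $\operatorname{Cov}(I_1,I_2)$ and $\operatorname{Var}(\frac1N\sum_iI_i)$ both tend to $e^{-1}(1-e^{-1})$.*

2. *There are initial laws, depending on $N$, such that for every $T>0$,*
$$
\liminf_{N\to\infty}N\,d_{[0,T]}\big(\mathcal L(\widehat X^N_1),Q\big)\ge\tfrac16e^{4T}-\tfrac12 .
$$

In particular, the factor $e^{4T}/N$ in Theorem 4.1 has the right order for large $T$.

## Appendix A. Topological and measurability facts

Path spaces carry the product $\sigma$-field. A *time-change* is an increasing homeomorphism of $\mathbb R_+$. A *step path* is right-continuous and piecewise constant, with finitely many jumps on bounded intervals. All our opinion processes have step paths.

As in [6], $a_k$ is the metric (3.5.21) of Ethier and Kurtz [5] built on the atomic metric. Let $s_k$ be the same metric built on $\max_i|x_i-y_i|$. It induces the usual Skorohod topology. We use only the following standard facts.

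- **(S1)** We have $s_k\le a_k$, and $a_k(x,y)\le e^{-T}$ if $x=y$ on $[0,T]$. Both follow from the definition, which is monotone in the underlying metric and discounts time $u$ by $e^{-u}$.

- **(S2)** Let $x_N$ and $x$ be step paths. Suppose that for each $T$ there are time-changes $\lambda_N$, converging uniformly to the identity, with $x_N(t)=x(\lambda_N(t))$ on $[0,T]$ for large $N$. Then $a_k(x_N,x)\to0$ ([5], Section 3.5).

- **(S3)** The Borel $\sigma$-field of $s_k$ is the product $\sigma$-field. Weak convergence for $s_k$ can be tested on bounded uniformly continuous functions ([5], Proposition 3.7.1 and Theorem 3.3.1).

## Appendix B. Proofs

### B.1. Proof of Theorem 3.2

The $d$-continuous maps $\mathbb R_+\to\mathcal P[0,1]$ form a complete space for the metric $\sup_te^{-6t}d(\mu(t),\nu(t))$. For two such maps define a third by

$$
\Gamma(\mu,\nu)(t)=e^{-2t}m_0+\int_0^t2e^{-2(t-s)}\,\mu(s)\circ\nu(s)\,ds .
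$$

We have $d(\mu\circ\nu,\mu'\circ\nu')\le d(\mu,\mu')+d(\nu,\nu')$ and $\int_0^t2e^{-8(t-s)}ds\le\frac14$. Hence $\Gamma$ is $\frac14$-Lipschitz in each argument.

By variation of constants, Problem 1 is equivalent to $m=\Gamma(m,m)$. This has a unique solution by the contraction principle. The formula for $\Gamma$ shows that $e^{2t}m(t)$ is non-decreasing, which is (2).

The marginals $\nu$ of a Markov process with initial law $m_0$ and generators $\mathcal A(m(t))$ solve the forward equation $\nu'=2(\nu\circ m-\nu)$, that is, $\nu=\Gamma(\nu,m)$. The only solution is $\nu=m$. The same linear equation, started from a Dirac mass at any time, determines the transition probabilities. The law of the process is therefore unique, and it is that of $Y$. ∎

### B.2. Proof of Theorem 3.3

Fix $n$, and suppose first that $2k<N$. We use two operations on arrays with columns $0,\dots,n$.

- $S$ acts on arrays with $k$ rows. It appends a copy of the last column.
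- $C_i$, for $i\le k$, acts on arrays $x$ with $k+1$ rows. It appends a copy of the last column, replaces the $i$-th entry of that copy by $F(x_i(n),x_{k+1}(n))$, and deletes row $k+1$.

The same letters denote the induced maps on measures. Set

$$
\alpha=1-\frac{2k}N\ge0,\qquad\beta=\frac2N\Big(1-\frac{2k+1}N\Big)\ge0 .
$$

We claim that, both for $R=P$ and for $R=Q$,

$$
R^k_{n+1}\ \ge\ \alpha\,SR^k_n+\beta\sum_{i=1}^kC_iR^{k+1}_n . \tag{3}
$$

*The finite system.* The next pair is independent of the past. It avoids $\{1,\dots,k\}$ with probability at least $\alpha$, and the array is then updated by $S$.

For each $i\le k$, the pair is $\{i,j\}$ for some $j>k$ with probability $\frac{2(N-k)}{N(N-1)}\ge\beta$. The new array is then $C_i$ applied to the histories of peers $1,\dots,k,j$. By exchangeability these have law $P^{k+1}_n$. The $k+1$ events considered are disjoint, so (3) holds for $P$.

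*The limit processes.* Let $t=n/N$. The rings and partner opinions of $Y_1,\dots,Y_k$ during $(t,t+\frac1N]$ are independent of the past. With probability $e^{-2k/N}\ge\alpha$ there is no ring, and the array is updated by $S$.

The probability that there is exactly one ring, that it belongs to $Y_i$, and that the partner opinion lies in $dy$, is

$$
e^{-2k/N}\int_0^{1/N}2\,m(t+s)(dy)\,ds\ \ge\ m(t)(dy)\int_0^{1/N}2\Big(1-\frac{2k}N-2s\Big)ds\ =\ \beta\,m(t)(dy),
$$

where we used (2). Since $Y_{k+1}(t)$ has law $m(t)$ and is independent of $Y_1,\dots,Y_k$, this event contributes at least $\beta\,C_iQ^{k+1}_n$. So (3) holds for $Q$.

*The recursion.* In both cases, the left side of (3) minus the right side is a non-negative measure of mass

$$
1-\alpha-k\beta=\frac{2k(2k+1)}{N^2}\le\frac{4k(k+1)}{N^2}.
$$

On any set, these two remainders differ by at most this mass. The maps $S$ and $C_i$ do not increase $d$, and $k\beta\le2k/N$. This proves (1).

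Now let

$$
\rho_n=\max_{1\le k\le N}\frac{d_n(k)}{k(k+1)} .
$$

For $2k<N$, dividing (1) by $k(k+1)$ gives

$$
\frac{d_{n+1}(k)}{k(k+1)}\le\Big(1-\frac{2k}N+\frac{2(k+2)}N\Big)\rho_n+\frac4{N^2}=\Big(1+\frac4N\Big)\rho_n+\frac4{N^2}.
$$

For $2k\ge N$ the same bound holds, since the left side is at most $1/k^2\le4/N^2$. Therefore

$$
\rho_{n+1}+\frac1N\le\Big(1+\frac4N\Big)\Big(\rho_n+\frac1N\Big).
$$

As $\rho_0=0$, we get $\rho_n\le(e^{4n/N}-1)/N$. ∎

### B.3. Proof of Theorem 3.4

*Part 1.* Write $\mathbf X^N=(\widetilde X^N_1,\dots,\widetilde X^N_k)$, $\mathbf Y=(Y_1,\dots,Y_k)$ and $\mathbf Y^N(t)=\mathbf Y(\lfloor Nt\rfloor/N)$. Let $\phi$ be of type (a).

By (S1), stopping a path at time $T$ changes $\phi$ by at most some $\varepsilon_T$, where $\varepsilon_T\to0$ as $T\to\infty$. Once stopped, $\mathbf X^N$ and $\mathbf Y^N$ are the same measurable function of the two arrays in Theorem 3.3, with $n=\lfloor NT\rfloor$. Hence

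$$
\big|\mathbb E\phi(\mathbf X^N)-\mathbb E\phi(\mathbf Y^N)\big|\le2\varepsilon_T+2\|\phi\|_\infty\frac{k(k+1)e^{4T}}N .
$$

Letting $N\to\infty$ and then $T\to\infty$ shows that the left side tends to $0$.

For large $N$, the finitely many jump times $\tau$ of $\mathbf Y$ in $(0,T]$ have distinct values of $\lceil N\tau\rceil$. Let $\lambda_N$ be the piecewise linear time-change that sends each $\lceil N\tau\rceil/N$ to $\tau$ and has slope $1$ after the last of these points. Then $0\le t-\lambda_N(t)\le1/N$, and $\mathbf Y^N(t)=\mathbf Y(\lambda_N(t))$ on $[0,T]$.

By (S2) and dominated convergence, $\mathbb E\phi(\mathbf Y^N)\to\mathbb E\phi(\mathbf Y)$. This settles type (a). By (S1) and (S3), every bounded $s_k$-uniformly continuous function is of type (a), and type (b) follows.

*Part 2.* We use the usual second moment argument ([12], Proposition 2.2). For bounded measurable $g$, exchangeability gives

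$$
\mathbb E\langle g,\widetilde\Lambda^N\rangle^2\le\frac{\|g\|_\infty^2}N+\Big|\mathbb E\big[g(\widetilde X^N_1)\,g(\widetilde X^N_2)\big]\Big| . \tag{4}
$$

If $g$ is continuous and $\langle g,Q\rangle=0$, the right side tends to $0$ by Part 1. Every weak neighborhood of $Q$ contains one defined by finitely many such $g$. Hence $\widetilde\Lambda^N\to Q$ in probability.

Next let $h:[0,1]\to[0,1]$ be Borel, and set $G_N(t)=\langle h,\widetilde M^N(t)-m(t)\rangle$. For fixed $t$, apply (4) to

$$
g(x)=h(x(t))-\langle h,m(\lfloor Nt\rfloor/N)\rangle .
$$

The right side is $O(1/N)$ by Theorem 3.3 with $k=2$. Since $m$ is $2$-Lipschitz, $G_N(t)\to0$ in probability.

Each step changes at most two opinions, so

$$
|G_N(t)-G_N(s)|\le4|t-s|+2/N .
$$

Convergence on finite grids therefore gives $\sup_{t\le T}|G_N(t)|\to0$ in probability.

Finally, take $h(x)=x^p$ for $p\ge1$. The metric $\sum_p2^{-p}|\langle x^p,\mu-\nu\rangle|$ induces the weak topology of $\mathcal P[0,1]$. This space is compact, so all metrics inducing that topology are uniformly equivalent. The claim for $\widetilde M^N$ follows. ∎

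### B.4. Proof of Theorem 4.1

Repeat B.2, observing $\widehat X^N$ and the $Y_i$ at the multiples of $\eta=T2^{-p}$, with $p$ so large that $2N\eta\le1$. Then (3) holds for all $k\le N$ with

$$
\alpha=1-2k\eta,\qquad\beta=2\eta\,(1-k/N)\,e^{-2N\eta},
$$

the sum being omitted when $k=N$.

Indeed, in both systems each peer has meetings at rate $2$, which gives $\alpha$. Let $k<N$. In the finite system, the probability that exactly one pair is selected in the interval, and that it is $\{i,j\}$ with $j>k$, is $2\eta e^{-N\eta}\frac{N-k}{N-1}\ge\beta$. For the limit processes, (2) gives the weight $2\eta e^{-2(k+1)\eta}\ge\beta$.

The remainders have mass at most $2k\eta(k/N+2N\eta)$. As before,

$$
\rho_{n+1}\le(1+4\eta)\rho_n+\frac{2\eta}N+2N\eta^2,
\qquad\text{so}\qquad
\rho_{2^p}\le\big(e^{4T}-1\big)\Big(\frac1{2N}+\frac{N\eta}2\Big).
$$

The grids are nested. Letting $p\to\infty$ proves the stated bound for every event that depends on finitely many grid times. These events form an algebra which generates the product $\sigma$-field, by right-continuity. The bound extends to all events by the monotone class theorem.

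The argument of B.3 now applies with $\mathbf Y$ in place of $\mathbf Y^N$. In its last step, the oscillation of $G_N$ on $[s,t]$ is at most $2(t-s)+2(A(Nt)-A(Ns))/N$, which tends to $4(t-s)$ in probability. ∎

### B.5. Proof of Proposition 4.2

*Part 1.* With probability $(1-1/N)^N\to e^{-1}$, all opinions are zero forever. Otherwise, positive opinions stay positive, and their number passes from $j$ to $j+1$ at rate $2j(N-j)/(N-1)$. The mean time until all are positive is then at most

$$
\sum_{j=1}^{N-1}\frac{N-1}{2j(N-j)}\le1+\log N=o(T).
$$

By Markov's inequality, with probability tending to $1$, every $I_i$ equals the indicator that all initial opinions are zero. Both limits follow.

*Part 2.* Let $m_0$ be uniform on a set $V\subset[0,1]$ of $N^4$ numbers that are linearly independent over $\mathbb Q$. In both systems, every opinion is a rational convex combination of $V$ in a unique way. For $m(t)$, this follows from the fixed point iteration in B.1.

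Call the set of points with non-zero coefficient the *support* of the opinion. The support of $F(x,y)$ is the union of those of $x$ and $y$. Let $B$ be the set of paths having a jump in $(0,T]$ from some $x$ to some $F(x,y)$, where the supports of $x$ and $y$ intersect. Note that the jump determines $y$.

For $v\in V$, let $q(t)$ be the $m(t)$-probability that the support contains $v$. Problem 1 gives $q'\le2q$, so $q(t)\le e^{2t}N^{-4}$. Two independent draws from $m(t)$ thus have intersecting supports with probability at most $e^{4t}N^{-4}$. Hence

$$
Q(B)\le2Te^{4T}N^{-4}.
$$

In the finite system, the initial opinions are distinct with probability at least $1-N^{-2}$. They are then linearly independent over $\mathbb Q$, and remain so because each update is an invertible rational linear map. On this event, every meeting of peer 1 produces a jump.

The time $t$ of the last meeting of peer 1 in $(0,T]$ has density $2e^{-2(T-t)}$. Conditioning on it and on the partner does not affect earlier selections. Follow backwards from $t$ the two sets of peers that influence peer 1 and its partner just before this meeting.

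While these sets are disjoint, with sizes $i$ and $j$, they grow at rates $2i\frac{N-i-j}{N-1}$ and $2j\frac{N-i-j}{N-1}$. They acquire a common member at rate $\frac{2ij}{N-1}$, and the two supports then intersect. As $N\to\infty$, the sizes converge in law to independent Yule processes, each with mean $e^{2s}$ at backward time $s$. Fatou's lemma gives

$$
\liminf_{N\to\infty}N\,\mathbb P(\widehat X^N_1\in B)\ge\int_0^T2e^{-2(T-t)}\int_0^t2e^{4s}\,ds\,dt\ge\tfrac16e^{4T}-\tfrac12 .
$$

Since $NQ(B)\to0$, the claim follows. ∎
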